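\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{enumerate}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\let\leq\leqslant
\let\geq\geqslant

\title{Sizes of maximal antichains on two prescribed levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

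\begin{document}

\begin{abstract}
Griggs, Kalinowski, Leck, Roberts and Schmitz showed that almost every size of a maximal antichain in the Boolean lattice $B_n$ is attained on the levels $l$ and $l+1$ for some $l$. We treat the problem in which $l$ is prescribed. For $n\geq 2l+1$ we determine all attainable sizes that exceed the smallest one by at least $l^2(n-l)$, and we show that there can be a gap directly above the smallest one. The smallest size has order $\binom nl/l$, uniformly in $n$ and $l$. For fixed $l$ we express it asymptotically in terms of a Tur\'an density up to a factor $l/(l-1)$. For $l=3$ our construction is asymptotically optimal if Tur\'an's conjecture holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $B_n$ for the Boolean lattice of subsets of $[n]=\{1,\dots,n\}$, and $\binom{[n]}{l}$ for its $l$-th level. An \emph{antichain} is a family of pairwise incomparable sets. It is \emph{maximal} if it is not properly contained in another antichain, and \emph{flat} if it lies on two consecutive levels. Throughout, $k=\lceil n/2\rceil$. Sperner's theorem~\cite{Sperner} bounds the size of an antichain by $\binom nk$. Griggs, Kalinowski, Leck, Roberts and Schmitz~\cite{Spectrum} found all sizes of maximal antichains, and then showed that flat antichains account for almost all of them.

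\begin{theorem}[{\cite[Theorem 2]{Flat}}]\label{thm:old}
If $\binom n2-\bigl\lfloor\frac{(n+1)^2}{8}\bigr\rfloor\leq m\leq\binom nk-k\left\lceil\frac{k+1}{2}\right\rceil$, then for some $l$ with $2\leq l\leq(n-2)/2$ the levels $l$ and $l+1$ contain a maximal antichain of size $m$.
\end{theorem}

The range of $m$ here is essentially optimal. What remains open is which levels can be used for a given $m$. This is Problem~1 in~\cite{Flat}, which asks for the sets
\[S(n,l)=\left\{\abs{\cA}\,:\,\cA\subseteq\tbinom{[n]}{l}\cup\tbinom{[n]}{l+1}\text{ is a maximal antichain in }B_n\right\}.\]
Complementation gives $S(n,l)=S(n,n-l-1)$, and we assume from now on that $l\geq2$ and $n\geq\max\{6,2l+1\}$. Put
\[\mu(n,l)=\min S(n,l),\qquad M(n,l)=\binom{n}{l+1}-(n-l-1)\left\lceil\frac{n-l}{2}\right\rceil.\]
Theorem~\ref{thm:old} is proved by finding in each $S(n,l)$ an interval that ends at $M(n,l)$ and starts at $(1-O(1/l))\binom nl$. Our main result extends this interval almost to the minimum.

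\begin{theorem}\label{thm:main}
Let $l\geq2$ and $n\geq\max\{6,2l+1\}$, and let $m$ be an integer.
\begin{enumerate}[(i)]
\item If $\mu(n,l)+l^2(n-l)\leq m\leq M(n,l)$, then $m\in S(n,l)$.
\item If $\mu(n,l)\leq m\leq M(n,l)$, then one of $m,m-1,\dots,m-l+1$ is in $S(n,l)$.
\item If $M(n,l)<m<\binom n{l+1}$, then $m\in S(n,l)$ if and only if
\begin{equation}\label{eq:form}
m=\binom{n}{l+1}-t(n-l-1)+\binom a2+\binom b2+c
\end{equation}
for some integers with $a\geq b\geq c\geq0$ and $1\leq a+b\leq t\leq n-l+1$.
\end{enumerate}
\end{theorem}

In part (iii), only the sufficiency for $l\in\{2,3\}$ is new. It solves Problem~2 in~\cite{Flat}. Problem~3 there asks for a proof of (i) without the term $l^2(n-l)$. That statement is false in general.

\begin{theorem}\label{thm:gap}
We have $\mu(7,3)=14$ and $\mu(11,5)=132$, but $15\notin S(7,3)$ and $133\notin S(11,5)$.
\end{theorem}

It remains to locate $\mu(n,l)$, which is Problem~4 in~\cite{Flat}. Let $t_l$ be the Tur\'an density of the complete $l$-uniform hypergraph on $l+1$ vertices.

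\begin{theorem}\label{thm:min}
\begin{enumerate}[(i)]
\item For all $l\geq2$ and $n\geq2l+1$,
\[\frac{2}{l+2}\binom nl\leq\mu(n,l)\leq\frac{16}{l}\binom nl.\]
\item For every $l\geq3$ the limit $\lambda_l=\lim_{n\to\infty}\mu(n,l)/\binom nl$ exists, and
\[1-\frac{l-1}{l}\,t_l\leq\lambda_l\leq\frac{l}{l-1}\left(1-\frac{l-1}{l}\,t_l\right).\]
\item $\lambda_3\leq17/27$, with equality if Tur\'an's conjecture $t_3=5/9$ is true.
\item The limit $\kappa=\lim_{l\to\infty}l\lambda_l$ exists, and $2\leq\kappa<3.23$.
\end{enumerate}
\end{theorem}

The lower bound in (ii) is due to Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os~\cite[Theorem 14]{Gerbner}. With the recent bound $t_3<0.557789$ from~\cite{Jeong}, we get $0.6281<\lambda_3<0.6297$ unconditionally. Theorems~\ref{thm:main}(i) and~\ref{thm:min}(i) with $l=k-1$ show that one pair of levels already provides all but an $O(1/n)$ fraction of the sizes in Theorem~\ref{thm:old}.

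\begin{corollary}
Let $n\geq6$. If $\frac{16}{k-1}\binom nk+k^3\leq m\leq\binom nk-k\left\lceil\frac{k+1}2\right\rceil$, then there is a maximal antichain of size $m$ on the levels $k-1$ and $k$.
\end{corollary}

By Theorem~\ref{thm:min}(i), the lower bound on $m$ is optimal up to a constant factor.

\subsection*{Related work}
The value $\mu(n,2)=\binom n2-\lfloor(n+1)^2/8\rfloor$ was found in~\cite{Gruettmueller}, and $S(n,2)$ contains $[\mu(n,2),M(n,2)]$ by~\cite{Flat}. Thus Theorem~\ref{thm:main}(iii) completes the description of $S(n,2)$. For $l\geq3$, the upper bound on $\mu(n,l)$ from~\cite{Gerbner} was improved by Kalinowski and Leck~\cite{KL}, whose bound is the best earlier one known to us. Table~\ref{tab:bounds} compares these bounds with ours, using Giraud's estimate $t_l\geq t_4\geq11/16$ for $l\geq4$~\cite{Giraud}.

\begin{table}[htb]
\centering
\caption{Asymptotic upper bounds for $\mu(n,l)/\binom nl$.}\label{tab:bounds}
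\begin{tabular}{lcccccc}\toprule
$l$ & 3 & 4 & 5 & 6 & 7 & $l\to\infty$\\ \midrule
\cite{Gerbner} & 0.778 & 0.790 & 0.796 & 0.800 & 0.802 & $1-1/(2e)$\\
\cite{KL} & 0.691 & 0.683 & 0.673 & 0.666 & 0.661 & $1-1/e$\\
Theorem~\ref{thm:min} & 0.630 & 0.646 & 0.563 & 0.513 & 0.480 & $3.23/l$\\ \bottomrule
\end{tabular}
\end{table}

In graph terms, $\mu(n,l)$ is the independent domination number of the inclusion graph between the two levels. The ordinary domination number of this graph is studied in~\cite{Token,BKT,BKLT,KL}. Balogh, Katona, Linz and Tuza~\cite{BKLT} showed that the lower bound in Theorem~\ref{thm:min}(ii) applies to it as well, and they obtained $17/27$ for $l=3$ without the requirement of independence. By our results, independence costs asymptotically at most a factor $l/(l-1)$, and it costs nothing for $l=3$ if Tur\'an's conjecture holds.

Pikhurko~\cite{Pikhurko} proved that $1-t_l=O(1/l)$, and Gao, Kuang, Pikhurko and Wang~\cite{GKPW} obtained $1-t_l\leq4/(l+2)$. We use the latter bound for Theorem~\ref{thm:min}(i). For part (iv) we show that $l(1-t_l)$ converges to a limit smaller than $2.23$.

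\section{High level overview}\label{sec:overview}

Let $G$ be the bipartite graph on $\binom{[n]}l\cup\binom{[n]}{l+1}$ in which adjacency is inclusion. For a family $\cF$ of vertices, $\cF_1$ denotes its $l$-sets and $\cF_2$ its $(l+1)$-sets. Their neighborhoods are the \emph{shade} $\nabla\cF_1$ and the \emph{shadow} $\Delta\cF_2$. The maximal antichains of $B_n$ on these levels are exactly the maximal independent sets of $G$. Intervals consist of integers, and the elements of a set are listed in increasing order.

\subsection*{Filling the interval}
We do not know what a smallest maximal antichain looks like, so the argument has to apply to an arbitrary one. Any maximal antichain can be turned into $\binom{[n]}l$ by steps which preserve maximality and raise the size by at most $l$. To reach the skipped sizes, we first modify the antichain so that $l-1$ hexagons of $G$ are cut off from the rest of the graph. A hexagon has maximal independent sets of sizes $2$ and $3$, so each of them lets us add $0$ or $1$ to the size. If the hexagons are placed at random, the modification costs at most $l^2(n-l)$ sets on average.

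\subsection*{Small antichains}
There are small families of $l$-sets that dominate the upper level, and small families of $(l+1)$-sets that dominate the lower level. The difficulty is to avoid edges between the two. We do this by letting one family depend on the last elements of a set and the other on the first elements, which loses a constant factor. For fixed $l$ we avoid most of this loss by blowing up an extremal hypergraph and changing it on the solutions of some linear equations.

\subsection*{Outline of the proof}
The upper part of the interval comes from~\cite{Flat}. Put $C_l=\sum_{i=1}^l\frac1{i+1}\binom{2i}i$. We need the recursion \cite[Lemma 3.1]{Flat}
\begin{equation}\label{eq:recursion}
S(n,l)\supseteq S(n-1,l-1)+\binom{n-1}{l+1}\qquad(3\leq l\leq n-2)
\end{equation}
and the following result.

\begin{proposition}[\cite{Flat}]\label{prop:upper}
$\left[\binom nl-3-C_l,\ M(n,l)\right]\subseteq S(n,l)$.
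\end{proposition}

For $n\geq2l+2$ this is contained in \cite[Proposition 2]{Flat}. For $n=2l+1$ it follows from the case $(2l,l-1)$ by~\eqref{eq:recursion}, since $\binom{2l}{l-1}+\binom{2l}{l+1}=\binom{2l+1}l-\frac1{l+1}\binom{2l}l$. We supply the lower part.

\begin{proposition}\label{prop:lower}
$\left[\mu(n,l)+l^2(n-l),\ \binom nl-\binom l3-2\binom l2\right]\subseteq S(n,l)$.
\end{proposition}

Proposition~\ref{prop:lower} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:intervals}. Theorems~\ref{thm:gap} and~\ref{thm:min} are proved in Section~\ref{sec:small}, which can be read independently.

\section{Intervals of sizes}\label{sec:intervals}

\subsection{Two ways to modify an antichain}

\begin{lemma}\label{lem:walk}
Let $\cB^0$ be a maximal independent set in an induced subgraph $G'$ of $G$. There is a sequence $\cB^0,\dots,\cB^N$ of maximal independent sets of $G'$ such that $\abs{\cB^{j+1}}\leq\abs{\cB^j}+l$ for all $j<N$, and $\cB^N$ contains all $l$-sets of $G'$.
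\end{lemma}
\begin{proof}
Suppose that $\cB^j$ misses some $l$-set of $G'$. Among the missing $l$-sets choose $A$ with the smallest number $d$ of supersets in $\cB^j$. By maximality, $d\geq1$. Remove these $d$ supersets, and add every $l$-set of $G'$ which now has no superset in the family. The result $\cB^{j+1}$ is independent and dominates all $l$-sets. It is maximal, because the removed sets contain $A$ and no $l$-set was removed.

If $d=1$, at most $l+1$ sets are added. If $d\geq2$, only $A$ is added. Indeed, by the choice of $A$, any other added set would lie in all $d$ removed sets, whereas two distinct $l$-sets have at most one common neighbor. In both cases the size grows by at most $l$. The process ends because every step increases the number of $l$-sets.
\end{proof}

\begin{lemma}\label{lem:force}
Every independent set $\cF$ of $G$ is contained in a maximal independent set of size at most
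\[\mu(n,l)+\frac{l+1}{n-l}\abs{\nabla\cF_1}+\frac{n-l}{l+1}\abs{\Delta\cF_2}.\]
\end{lemma}
\begin{proof}
Let $\cA$ be a maximal independent set of size $\mu(n,l)$, and fix a neighbor $f(A)\in\cA$ for each vertex $A\notin\cA$. Let $\cF'$ be the image of $\cF$ under a uniformly random permutation of $[n]$, and let $\mathcal N$ be the neighborhood of $\cF'$. Extend the independent set $(\cA\setminus\mathcal N)\cup\cF'$ to a maximal independent set $\cA'$.

If $A\in\cA'\setminus\cA$, then $f(A)\notin\cA'$, and hence $f(A)\in\mathcal N$. The latter event has probability $\abs{\nabla\cF_1}/\binom n{l+1}$ if $\abs A=l$, and $\abs{\Delta\cF_2}/\binom nl$ if $\abs A=l+1$. Summing over $A$ shows that the expectation of $\abs{\cA'}$ is at most the stated bound. Choose a permutation for which the bound holds, and apply its inverse to $\cA'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
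Let $X=\{l+1,l+2,l+3\}$. For $i\in[l-1]$ put $P_i=[l]\setminus\{i\}$ and $Z_i=P_i\cup X$. The six sets strictly between $P_i$ and $Z_i$ induce a hexagon $\cW_i$ in $G$, and these hexagons are pairwise disjoint. Define $\cF$ by
\begin{align*}
\cF_1&=\{P_i\cup\{x\}\,:\,i\in[l-1],\ x\in[n]\setminus Z_i\},\\
\cF_2&=\left\{Q\cup X\,:\,Q\in\tbinom{[l]}{l-2}\right\}.
\end{align*}
Members of $\cF_1$ have at least $l-1$ elements in $[l]$ and members of $\cF_2$ have only $l-2$, so $\cF$ is independent. Let $G_{\cF}$ be obtained from $G$ by deleting $\cF$ and its neighborhood.

\begin{lemma}\label{lem:hexagons}
Each $\cW_i$ is a connected component of $G_{\cF}$.
\end{lemma}
\begin{proof}
The members of $\cF_1$ avoid $X$. An $l$-set of $\cW_i$ meets $X$ and has $l-1$ elements in $[l]$, so it is not in $\cF_1\cup\Delta\cF_2$. An $(l+1)$-set of $\cW_i$ has exactly two elements in $X$, so it is not in $\cF_2\cup\nabla\cF_1$. Hence $\cW_i$ lies in $G_{\cF}$. A neighbor of $\cW_i$ outside $\cW_i$ either contains a set $P_i\cup\{x\}\in\cF_1$, or is contained in a set $Z_i\setminus\{y\}\in\cF_2$ with $y\in P_i$. In both cases it has been deleted.
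\end{proof}

Let $G'$ be $G_{\cF}$ without the hexagons. By Lemma~\ref{lem:hexagons}, the maximal independent sets of $G$ containing $\cF$ are exactly the unions of $\cF$, a maximal independent set of $G'$, and a maximal independent set of each hexagon.

Every member of $\nabla\cF_1$ contains some $P_i$, so $\abs{\nabla\cF_1}\leq(l-1)\binom{n-l+1}2$. Also $\abs{\Delta\cF_2}\leq(l+1)\binom l2$. Lemma~\ref{lem:force} gives a maximal independent set $\cA\supseteq\cF$ with
\begin{align*}
\abs\cA-\mu(n,l)&\leq\frac{(l^2-1)(n-l+1)}2+\binom l2(n-l)\\
&=l^2(n-l)-\frac{(l+1)(n-2l+1)}2<l^2(n-l).
\end{align*}
Apply Lemma~\ref{lem:walk} to the part $\cB^0$ of $\cA$ in $G'$, and set $m_j=\abs\cF+2(l-1)+\abs{\cB^j}$. In each hexagon we may take two opposite vertices or the three $l$-sets. Therefore $[m_j,m_j+l-1]\subseteq S(n,l)$ for every $j$. Since $m_{j+1}\leq m_j+l$, these intervals cover $[m_0,m_N+l-1]$.

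At the left end, $m_0\leq\abs\cA$. At the right end, $m_N+l-1$ is the size of a family containing $\cF_2$ and all $l$-sets outside $\Delta\cF_2$. As $\abs{\cF_2}=\binom l2$ and $\abs{\Delta\cF_2}=\binom l3+3\binom l2$, this size is at least $\binom nl-\binom l3-2\binom l2$.\qed

\subsection{The largest sizes}

\begin{lemma}\label{lem:top}
If $m>M(n,l)$ has the form given in Theorem~\ref{thm:main}(iii), then $m\in S(n,l)$.
\end{lemma}
\begin{proof}
Put $d=n-l-1\geq3$ and $\delta=\binom n{l+1}-m$, so that $\delta<d(d+2)/2$. The recursion~\eqref{eq:recursion} preserves $d$ and $\delta$. We may therefore assume that $l=2$ and $n=d+3$.

We use the description by graphs from~\cite{Flat,Gruettmueller}. Let $H$ be a triangle-free graph on $[n]$ in which any two non-adjacent vertices have altogether at most $d$ neighbors. Then every non-edge lies in an independent triple. So the edges and the independent triples form a maximal antichain, and by inclusion and exclusion its size is $\binom n3-d\,e(H)+\sum_v\binom{\deg v}2$. We need such a graph with $d\,e(H)-\sum_v\binom{\deg v}2=\delta$.

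With $g(x)=dx-\binom x2$ and $s=t-a-b$ we have
\[\delta=g(a)+g(b)-c+sd=g(a+b)+ab-c+sd.\]
Suppose first that $b=s=0$. Since $g(d+1)=g(d)$ and $g(d+2)=g(d-1)$, we may assume $a\leq d$. Then a star with $a$ edges, together with isolated vertices, will do.

If $b=0$ and $s\geq1$, replace $(b,s)$ by $(1,s-1)$, which does not change $\delta$. So let $b\geq1$. Then $ab-c\geq ab-b\geq a+b-2$. If $a+b\in\{d+1,d+2\}$, this gives $\delta\geq\binom{d+1}2+d-1\geq d(d+2)/2$, a contradiction. Hence $a+b\leq d$. It follows that $g(a)\geq ad/2$ and $g(b)-c\geq g(b)-b\geq bd/2$. Thus $\delta\geq d(a+b+2s)/2$, and so $a+b+2s\leq d+1$.

Take two stars with $a$ and $b$ edges, with distinct non-adjacent centers and exactly $c$ common leaves, and add $s$ isolated edges. This uses at most $2+a+b+2s\leq n$ vertices, and we leave the others isolated. The resulting graph is bipartite, has $t$ edges, and satisfies $\sum_v\binom{\deg v}2=\binom a2+\binom b2+c$. Two non-adjacent vertices have altogether at most $\max\{a+b,3\}\leq d$ neighbors, as required.
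\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We have
\[\binom l3+2\binom l2=\sum_{i=1}^l\frac{(i-1)(i+2)}2\leq C_l.\]
Indeed, the first three summands are $0,2,5$ and the first three Catalan numbers are $1,2,5$. From then on the summands at most double, while the Catalan numbers at least double. Part (i) now follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

For $m\leq\binom nl$, part (ii) follows from Lemma~\ref{lem:walk} applied to a smallest maximal independent set of $G$. For larger $m$ it follows from Proposition~\ref{prop:upper}. In part (iii), the necessity of~\eqref{eq:form} is the consequence of \cite[Theorem 2]{Spectrum} stated in \cite[Section 5]{Flat}, and the sufficiency is Lemma~\ref{lem:top}.\qed

\section{Small maximal flat antichains}\label{sec:small}

\subsection{Tur\'an systems and coverings}
A \emph{Tur\'an $r$-system} is a family $\cT\subseteq\binom{[n]}r$ such that every $(r+1)$-subset of $[n]$ contains a member of $\cT$. By averaging, its minimum density is non-decreasing in $n$, and the limit is $\sigma_r=1-t_r$. Here $\sigma_0=\sigma_1=1$. By a \emph{random} Tur\'an $r$-system we mean a smallest one, permuted uniformly at random. It contains any given $r$-set with probability at most $\sigma_r$. The $(r+1)$-sets whose first $r$ elements belong to it form a Tur\'an $(r+1)$-system, so $\sigma_{r+1}\leq\sigma_r$. Moreover,
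\begin{equation}\label{eq:GKPW}
\frac1{r+1}\leq\sigma_r\leq\frac4{r+2}.
\end{equation}
The lower bound is double counting, and the upper bound is \cite[Theorem 1.1]{GKPW}.

For $3\leq j\leq l$ and $v\geq j$, let $\cC_{v,j}$ be a smallest family of $(j-1)$-subsets of $[v-1]$ covering all $(j-2)$-subsets of $[v-1]$. Put
\[\cD_j=\{Q\cup\{v\}\,:\,v\geq j,\ Q\in\cC_{v,j}\}.\]

\begin{lemma}\label{lem:cover}
Let $\mathcal U_j$ be the family of $(l+1)$-subsets of $[n]$ whose first $j$ elements form a member of $\cD_j$.
\begin{enumerate}[(i)]
\item Every $l$-set $A$ with $[j-1]\not\subseteq A$ arises from a member of $\mathcal U_j$ by deleting one of its first $j-1$ elements.
\item $\abs{\mathcal U_j}\leq\frac4{j-1}\binom nl$. For fixed $l$ and $n\to\infty$, the factor $4$ can be replaced by $1+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the $(j-1)$-th element $v$ of $A$ is at least $j$. Choose $Q\in\cC_{v,j}$ containing the first $j-2$ elements of $A$. Then $A\cup Q$ is the required set. For (ii), note that
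\[\abs{\mathcal U_j}=\sum_{v=j}^n\abs{\cC_{v,j}}\binom{n-v}{l+1-j},\qquad\sum_{v=j}^n\binom{v-1}{j-2}\binom{n-v}{l+1-j}\leq\binom nl.\]
The complements in $[v-1]$ of the members of $\cC_{v,j}$ form a smallest Tur\'an $(v-j)$-system. By~\eqref{eq:GKPW},
\[\abs{\cC_{v,j}}\leq\frac4{v-j+2}\binom{v-1}{j-1}\leq\frac4{j-1}\binom{v-1}{j-2}.\]
For fixed $j$ and $v\to\infty$, R\"odl's theorem~\cite{Rodl} gives $\abs{\cC_{v,j}}=\frac{1+o(1)}{j-1}\binom{v-1}{j-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:min}(i)}
A maximal independent set $\cA$ of $G$ satisfies
\[\abs{\cA_1}+(l+1)\abs{\cA_2}\geq\binom nl,\qquad(n-l)\abs{\cA_1}+\abs{\cA_2}\geq\binom n{l+1}.\]
Multiplying the second inequality by $\frac{l+1}{n-l}\leq1$ and adding the first gives $(l+2)\abs\cA\geq2\binom nl$.

For the upper bound we may assume $l\geq17$. Let $j=\lceil(l+1)/2\rceil+1$ and $r=l-j$. Call the first $j$ elements of a set its \emph{head}, and the last $r$ elements its \emph{tail}. By considering a random Tur\'an $r$-system, we find a Tur\'an $r$-system $\cT$ such that at most $\frac4{r+2}\binom nl$ of the $l$-sets have their tail in $\cT$. Let
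\begin{itemize}
\item $\cF_1$ consist of the $l$-sets with head not in $\cD_j$ and tail in $\cT$,
\item $\cF_2$ consist of the $(l+1)$-sets with head in $\cD_j$ and tail not in $\cT$.
\end{itemize}
Deleting an element from an $(l+1)$-set preserves its head or its tail. Hence $\cF=\cF_1\cup\cF_2$ is independent, and we extend it to a maximal independent set $\cA$.

An $(l+1)$-set with head not in $\cD_j$ lies in $\nabla\cF_1$, because its last $r+1$ elements contain a member of $\cT$. So $\cA_2\subseteq\mathcal U_j$. By Lemma~\ref{lem:cover}(i), an $l$-set lies in $\Delta\cF_2$ unless its tail is in $\cT$ or it contains $[j-1]$. The proportion of $l$-sets containing $[j-1]$ is at most $(l/n)^{j-1}\leq2^{1-j}$. Therefore
\[\frac{\abs\cA}{\binom nl}\leq\frac4{j-1}+\frac4{r+2}+2^{1-j}\leq\frac{16(l+1)}{l(l+2)}+2^{-(l+1)/2}\leq\frac{16}l.\]
This proves part (i).\qed

\subsection{Blow-ups}
A \emph{clique} of a family $\cE$ of $l$-sets is an $(l+1)$-set all of whose $l$-subsets are in $\cE$. Let $\cK$ be the family of cliques of $\cE\subseteq\binom{[n]}l$. Every other $(l+1)$-set contains an $l$-set outside $\cE$, hence outside $\Delta\cK$. So $\cK$ and the $l$-sets outside $\Delta\cK$ form a maximal antichain, and
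\begin{equation}\label{eq:cliques}
\mu(n,l)\leq\binom nl-\abs{\Delta\cK}+\abs\cK.
\end{equation}
We select the cliques by sum conditions, as in the codes of Graham and Sloane~\cite{GS}. These codes are also used in~\cite{Flat,KL}.

\begin{lemma}\label{lem:blowup}
Let $\cH\subseteq\binom{[p]}l$ have no cliques, and let $\cS\subseteq\binom{[p]}{l+1}$. Suppose that each $S\in\cS$ has a non-empty \emph{core} $J(S)\subseteq S$ such that
\begin{enumerate}[(a)]
\item $\cH=\{S\setminus\{i\}\,:\,S\in\cS,\ i\in J(S)\}$, and
\item if $\abs{J(S)}=l$, and $S'\supset J(S)$ is an $(l+1)$-set with $S'\setminus\{i\}\in\cH$ for all $i\in J(S)$, then $S'\in\cS$ and $J(S')=J(S)$.
\end{enumerate}
Then
\[\limsup_{n\to\infty}\frac{\mu(n,l)}{\binom nl}\leq1-\frac{l!}{p^l}\left(\abs\cH-\abs\cS\right).\]
\end{lemma}
\begin{proof}
Since $\cH$ has no cliques, all cores have size at most $l$. Let $q=\lfloor n/p\rfloor\geq\abs\cS$, and identify $[p]\times\mathbb Z_q$ with a subset of $[n]$. Put $c(S)=0$ if $\abs{J(S)}=l$, and give the other members of $\cS$ pairwise distinct values $c(S)\in\mathbb Z_q$.

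A subset $A$ of $[p]\times\mathbb Z_q$ is \emph{transversal} if its elements have distinct first coordinates, and the set of these coordinates is its \emph{type}. We say that $S\in\cS$ \emph{marks} a transversal set $A$ if the type of $A$ contains $J(S)$ and
\[\sum_{(i,x)\in A,\ i\in J(S)}x=c(S).\]
Let $\cE$ consist of the following transversal $l$-sets: the unmarked ones with type in $\cH$, and the marked ones whose type is contained in every $S$ that marks them. Since $l\geq2$, all cliques of $\cE$ are transversal.

Call a transversal $(l+1)$-set \emph{regular} if all $S$ that mark it have the same core. For a given type, two marking equations with different cores have $q^{l-1}$ common solutions, because some variable occurs in only one of them. So only $O(q^{l-1})$ transversal $(l+1)$-sets are not regular. We claim that a regular set $B$ is a clique of $\cE$ if and only if its type belongs to $\cS$ and marks $B$.

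Suppose that $S$ marks $B$. Then $B$ has two kinds of $l$-subsets. Those obtained by deleting an element with first coordinate in $J(S)$ are unmarked, by regularity. The others are marked by $S$.

Assume first that $B$ has type $S$ and is marked by $S$. The subsets of the first kind are in $\cE$ by (a). Let $A$ be of the second kind, and let $S_1$ mark $A$. By regularity $J(S_1)=J(S)$, and hence $c(S_1)=c(S)$. So either $S_1=S$, or $\abs{J(S)}=l$ and $A$ has type $J(S)$. In both cases $S_1$ contains the type of $A$. Thus $A\in\cE$, and $B$ is a clique.

Conversely, let $B$ be a regular clique of type $S'$. Since $S'$ is not a clique of $\cH$, some $l$-subset of $B$ is marked by some $S$, and then $S$ marks $B$. If $\abs{J(S)}<l$, there are at least two subsets of the second kind. Their types lie in $S$, so $S'=S$. If $\abs{J(S)}=l$, then (b) applies, because the subsets of the first kind have their types in $\cH$. So $S'\in\cS$, $J(S')=J(S)$ and $c(S')=c(S)=0$. In both cases $S'$ marks $B$, which proves the claim.

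Each $S\in\cS$ marks exactly $q^l$ sets of type $S$. For $i\in J(S)$, every set of type $S\setminus\{i\}$ lies in one of them. Hence the cliques of $\cE$ satisfy $\abs\cK\leq\abs\cS q^l+O(q^{l-1})$ and $\abs{\Delta\cK}\geq\abs\cH q^l-O(q^{l-1})$. Now apply~\eqref{eq:cliques}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}(ii)]
We use the hypergraph removal lemma~\cite{Gowers,NRS,RS}: for fixed $l$, a family of $l$-subsets of $[p]$ with $o(p^{l+1})$ cliques can be made free of cliques by deleting $o(p^l)$ members.

Let $\cA$ be a maximal antichain in $B_p$ attaining $\mu(p,l)$. The cliques of $\Delta\cA_2$ are the members of $\cA_2$, and there are at most $\binom pl$ of them. So there is a family $\cH\subseteq\Delta\cA_2$ without cliques such that $\abs\cH=\abs{\Delta\cA_2}-o(p^l)$. For $S\in\cA_2$ put $J(S)=\{i\in S:S\setminus\{i\}\in\cH\}$, and let $\cS$ consist of those $S$ with $J(S)\neq\emptyset$. Then (a) holds. In the situation of (b), we have $J(S)\in\Delta\cA_2$. So $S'$ is a clique of $\Delta\cA_2$ and lies in $\cA_2$. Also $J(S')\supseteq J(S)$, with equality because $\cH$ has no cliques. Since $\abs\cH-\abs\cS\geq\binom pl-\mu(p,l)-o(p^l)$, Lemma~\ref{lem:blowup} gives
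\[\limsup_{n\to\infty}\frac{\mu(n,l)}{\binom nl}\leq\frac{\mu(p,l)}{\binom pl}+o(1)\qquad(p\to\infty).\]
Hence $\lambda_l$ exists. The lower bound on it is \cite[Theorem 14]{Gerbner}.

For the upper bound, take $\cH\subseteq\binom{[p]}l$ without cliques and of size $(t_l+o(1))\binom pl$. After deleting at most $p$ members, none of them contains $[l-1]$. Let $\mathcal U_l$ be the family from Lemma~\ref{lem:cover} on the ground set $[p]$. For $S\in\mathcal U_l$, let $J(S)$ consist of those $i$ among the first $l-1$ elements of $S$ for which $S\setminus\{i\}\in\cH$. Again let $\cS$ consist of the sets with a non-empty core. Then (a) holds by Lemma~\ref{lem:cover}(i), and (b) is vacuous. Letting $p\to\infty$ in Lemmas~\ref{lem:cover}(ii) and~\ref{lem:blowup}, we get $\lambda_l\leq1-t_l+\frac1{l-1}$, which is the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:min}(iii)}
Let $q=\lfloor n/3\rfloor$, and let $V_0,V_1,V_2\subseteq[n]$ be disjoint copies of $\mathbb Z_q$. We describe a subset of their union by listing the parts of its elements. Let $\cE$ consist of Tur\'an's construction, that is, all triples of the forms $001$, $112$, $022$ and $012$, together with those triples of the forms $111$, $222$ and $002$ whose elements sum to zero.

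A clique of $\cE$ contains no triple of the form $000$, $011$ or $122$. This leaves the forms $1111$, $2222$, $0022$, $1112$, $0222$ and $0012$. The first three are impossible, because replacing one element of a zero-sum triple by another from the same part changes the sum. A set of one of the last three forms is a clique exactly if its triple of the form $111$, $222$ or $002$ sums to zero. Hence
\[\abs\cK\leq\left(\frac13+\frac13+1\right)\binom q2q\leq\frac56q^3.\]
All but $O(q)$ pairs of the forms $11$, $22$, $00$ and $02$ lie in one of the added triples. So all but $O(q^2)$ triples of Tur\'an's construction lie in a clique, and $\abs{\Delta\cK}\geq\frac52q^3-O(q^2)$. Since $\binom n3\sim\frac92q^3$, inequality~\eqref{eq:cliques} gives $\lambda_3\leq1-\frac{10}{27}=\frac{17}{27}$. For $t_3=5/9$ this equals the lower bound in part (ii).\qed

\subsection{Large \texorpdfstring{$l$}{l}}
The next lemma follows Pikhurko's recursion~\cite{Pikhurko}. We replace his random family by one defined through linear dependence, which can be thinned out further. Vectors over finite fields were used for another Tur\'an problem by Ellis, Ivan and Leader~\cite{EIL}.

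\begin{lemma}\label{lem:thinning}
Let $q$ be a prime, let $1\leq d<r$, and let $K$ be binomially distributed with parameters $d$ and $1/q$. Then
\[\sigma_r\leq\frac{\mathbb E\,\sigma_K}{q-1}+\left(1-\frac1q\right)^d\sigma_{r-d-1}.\]
\end{lemma}
\begin{proof}
Let $n>r$. Choose independently random Tur\'an $i$-systems $\cT_i$ for $0\leq i<r$, and uniformly random vectors $v_x\in\mathbb F_q^d$ for $x\in[n]$. A \emph{relation} on a set $A$ is a non-zero vector $c\in\mathbb F_q^A$ with $\sum_{x\in A}c_xv_x=0$, and its \emph{zero set} is $\{x\in A:c_x=0\}$. A given non-zero $c$ is a relation with probability $q^{-d}$, and we need to count relations only up to scalar multiples.

Call a $d$-set \emph{good} if it has a relation with zero set in $\cT_0\cup\dots\cup\cT_{d-1}$. This has probability at most
\[\sum_{i=0}^{d-1}\binom di\sigma_i\,(q-1)^{d-i-1}q^{-d}\leq\frac{\mathbb E\,\sigma_K}{q-1}.\]
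Call a $(d+1)$-set \emph{bad} if it has a relation with empty zero set. This event is independent of the systems $\cT_i$, and it has probability at most $(q-1)^dq^{-d}$.

Every $(d+1)$-set $B$ has a relation. If $B$ is not bad, the zero set $Z$ of this relation is non-empty, so $Z\setminus\{z\}\in\cT_{\abs Z-1}$ for some $z\in Z$. Restricting the relation shows that $B\setminus\{z\}$ is good. Consequently, the following $r$-sets form a Tur\'an $r$-system:
\begin{itemize}
\item those whose first $d$ elements form a good set, and
\item those whose first $d+1$ elements form a bad set and whose other elements form a member of $\cT_{r-d-1}$.
\end{itemize}
Its expected density is at most the stated bound, for every $n$.
\end{proof}

\begin{proposition}\label{prop:turan}
The limit $\tau=\lim_{r\to\infty}r\sigma_r$ exists, and $1\leq\tau<2.23$.
\end{proposition}
\begin{proof}
Let $\tau=\limsup r\sigma_r$, so that $1\leq\tau\leq4$ by~\eqref{eq:GKPW}. Fix $\theta>0$, put $\beta=e^{-\theta/2}$, and let $Y$ be Poisson distributed with mean $\theta$. Apply Lemma~\ref{lem:thinning} with $d=\lfloor(1-\beta)r\rfloor$ and a prime $q\sim d/\theta$. As $r\to\infty$, $K$ converges in distribution to $Y$, and $(1-1/q)^d\to\beta^2$. We obtain $\tau\leq\frac\theta{1-\beta}\mathbb E\,\sigma_Y+\beta\tau$, that is,
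\begin{equation}\label{eq:tau}
\tau\leq\frac{\theta\,\mathbb E\,\sigma_Y}{(1-e^{-\theta/2})^2}.
\end{equation}
Fix $\varepsilon>0$ and take $\theta=(1+\varepsilon)i$ for a large integer $i$. By monotonicity $\mathbb E\,\sigma_Y\leq\sigma_i+\mathbb P(Y<i)$, and the last term is exponentially small in $i$. Hence $\tau\leq(1+\varepsilon)\liminf i\sigma_i$, and the limit exists.

Now take $\theta=5$. The constructions of Mantel, Tur\'an and Giraud~\cite{Giraud} give $\sigma_2\leq\frac12$, $\sigma_3\leq\frac49$, and $\sigma_i\leq\frac5{16}$ for $i\geq4$. Thus
\[\mathbb E\,\sigma_Y\leq\frac5{16}+e^{-5}\left(\frac{11}{16}(1+5)+\frac3{16}\cdot\frac{25}2+\frac{19}{144}\cdot\frac{125}6\right)<\frac38,\]
and~\eqref{eq:tau} yields $\tau<\frac{15}8(1-e^{-5/2})^{-2}<2.23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}(iv)]
By part (ii), $1+(l-1)\sigma_l\leq l\lambda_l\leq\frac l{l-1}+l\sigma_l$. Hence $l\lambda_l\to1+\tau$.
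\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}
Let $l\in\{3,5\}$, $n=2l+1$ and $N=\binom nl/(l+2)$. Thus $N=7$ or $N=66$, and $lN=\binom n{l-1}$. By Theorem~\ref{thm:min}(i), $\mu(n,l)\geq2N$.

Equality comes from the known perfect codes in odd graphs~\cite{Biggs}. Let $\cA_1$ consist of the $N$ blocks of the Fano plane or of the Steiner system with parameters $(4,5,11)$, and let $\cA_2$ consist of their complements. Any two blocks meet. For $l=5$ this follows by inclusion and exclusion, as the number of blocks disjoint from a given block is $66-5\cdot30+10\cdot12-10\cdot4+5-1=0$. So $\cA_1\cup\cA_2$ is an antichain. No two blocks share $l-1$ elements, so $\abs{\nabla\cA_1}=\abs{\Delta\cA_2}=(l+1)N$. Both levels have $(l+2)N$ members, and hence the antichain is maximal.

Now suppose that $\cA$ is a maximal independent set of $G$ of size $2N+1$. By complementation we may assume $\abs{\cA_1}\leq N$. From
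\[(l+2)N=\abs{\cA_2}+\abs{\nabla\cA_1}\leq2N+1+l\abs{\cA_1}\]
we get $\abs{\cA_1}=N$ and $\abs{\nabla\cA_1}=(l+1)N-1$. So exactly one pair of members of $\cA_1$ intersects in an $(l-1)$-set, say $P$. Since $lN=\binom n{l-1}$, exactly one $(l-1)$-set $P'$ lies in no member of $\cA_1$, and every $(l-1)$-set other than $P$ and $P'$ lies in exactly one.

Choose an $(l-2)$-set $Q\subset P$ with $Q\not\subset P'$, and count the pairs $(R,A)$ with $Q\subset R\subset A\in\cA_1$ and $\abs R=l-1$. Each $A\supset Q$ contributes $2$, so the count is even. On the other hand there are $l+3$ sets $R$, of which $P$ contributes $2$ and the others contribute $1$. So the count is $l+4$, which is odd. This contradiction completes the proof.\qed

\section{Open problems}\label{sec:open}

Once $\mu(n,l)$ is given, Theorem~\ref{thm:main} leaves fewer than $l^2(n-l)$ sizes undecided. The gaps in Theorem~\ref{thm:gap} both occur for $n=2l+1$, and we do not know of any others.

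\begin{problem}
Is $[\mu(n,l),M(n,l)]\subseteq S(n,l)$ whenever $n\geq2l+2$? If not, can the term $l^2(n-l)$ in Theorem~\ref{thm:main}(i) be replaced by a function of $l$ alone?
\end{problem}

We have not determined $\lambda_l$ unconditionally for any $l\geq3$. The factor $l/(l-1)$ in Theorem~\ref{thm:min}(ii) arises because our cores have at most $l-1$ elements. Cores of size $l$ are subject to condition (b) of Lemma~\ref{lem:blowup}, which we cannot verify without information about the extremal hypergraphs.

\begin{problem}
For which $l\geq3$ is $\lambda_l=1-\frac{l-1}{l}\,t_l$?
\end{problem}

For large $l$, the identity $\kappa=1+\tau$ reduces the leading term of $\lambda_l$ to a question about Tur\'an systems.

\begin{problem}
Determine $\tau$. In particular, is $\kappa=2$?
\end{problem}

\end{document}
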